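\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Roots of Random Log-concave Polynomials: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose a log-concave sequence $(a_0,\ldots,a_n)\in[0,1]^{n+1}$ uniformly at
random. Feldheim and Sen showed that the empirical root measure of
$\sum_k a_k^nz^k$ converges in probability to an explicit rotationally
invariant law. We give a short, self-contained proof, which yields almost sure
convergence. Translating the cone of convex sequences shows that the polynomial
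is rarely much smaller than its largest term. The limit can then be read from
the ratios of consecutive coefficients, whose logarithms have means given by a
telescoping sum.
\end{abstract}

\section{Introduction}

A polynomial $\sum_{k=0}^n b_kz^k$ with positive coefficients is
\emph{log-concave} when the ratios
\begin{equation}\label{eq:rho}
\rho_k:=b_{k-1}/b_k,\qquad 1\le k\le n,
\end{equation}
are non-decreasing. Such polynomials are common in combinatorics and geometry;
see \cite{stanley,branden}. Their roots can behave in very different ways, as
the examples $(1+z)^n$ and $1+z+\cdots+z^n$ show. Feldheim and Sen \cite{FS}
asked what happens for a typical log-concave polynomial, and determined the
limiting root distribution for a family of random models. The purpose of this
paper is to give a simpler proof of their main theorem.

\subsection{The Uniform Model}

For $x=(x_0,\ldots,x_n)$ put $\Delta_kx=x_k-x_{k-1}$ and
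$S(x)=x_0+\cdots+x_n$. The non-negative convex sequences form the convex cone
\[
\cK:=\{x\in[0,\infty)^{n+1}:\ \Delta_1x\le\cdots\le\Delta_nx\}.
\]
The \emph{random convex sequence} $\xi=(\xi_0,\ldots,\xi_n)$ consists of i.i.d.\
$\exp(1)$ variables conditioned to lie in $\cK$, so its density is proportional
to $e^{-S(x)}\mathbf 1_{\cK}(x)$. Equivalently, the numbers $a_k=e^{-\xi_k}$
form a uniformly distributed log-concave sequence in $[0,1]^{n+1}$. Following
\cite{FS}, for $\alpha\ge0$ let
\begin{equation}\label{eq:model}
P_{n,\alpha}(z):=\sum_{k=0}^n b_kz^k,\qquad
b_k:=a_k^{n^\alpha}=e^{-n^\alpha\xi_k}.
\end{equation}
Write $\mu_{n,\alpha}=n^{-1}\sum_{k=1}^n\delta_{\zeta_k}$, where
$\zeta_1,\ldots,\zeta_n$ are the roots of $P_{n,\alpha}$. We suppress the
dependence of $\xi$ on $n$. Every almost sure statement below holds for an
arbitrary coupling of the different degrees.

The case $\alpha=0$ is the \emph{uniform model}. For this exponent, and for
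every other $\alpha\ne1$, the limit was found in
\cite[Theorem~1, Proposition~3.1 and Appendix]{FS}. We recover these results as
a by-product.

\begin{mainthm}\label{thm:other}
If $0\le\alpha<1$, then almost surely $\mu_{n,\alpha}$ converges weakly to the
uniform law on the unit circle. If $\alpha>1$, then almost surely it converges
weakly to $\frac12\delta_0+\frac12\delta_\infty$ on $\C\cup\{\infty\}$.
\end{mainthm}

\subsection{The Beta Model}

The critical case $\alpha=1$ is the \emph{beta model}: its coefficients are
i.i.d.\ $\operatorname{Beta}(1/n,1)$ variables conditioned on log-concavity.
The main result of Feldheim and Sen \cite[Theorem~2]{FS} is the following
statement, with convergence in probability in place of almost sure convergence.

\begin{mainthm}\label{thm:beta}
Let $\mu$ be the probability measure on $\C$ with Lebesgue density
\[
\frac{d\mu}{dz}=\frac{1}{\pi|z|^2\bigl(4+\bigl|\log|z|\bigr|\bigr)^2},
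\qquad z\ne0.
\]
Then, almost surely, $\mu_{n,1}\to\mu$ in the L\'evy--Prokhorov metric as
$n\to\infty$.
\end{mainthm}

\subsection{Discussion}

The proof in \cite{FS} follows the scheme of \cite{KZ14,BD}, in which one
identifies the limit of $n^{-1}\log|P_{n,1}(z)|$ as the Legendre transform of a
coefficient profile. The upper bound there requires uniform concentration of
the coefficients in the bulk and separate estimates at the edges. The lower
bound rests on a conditional density computation in three variables near the
optimal index. A convergence criterion for subharmonic functions and a bound on
the number of roots near the origin then lead to the root measure.

We avoid these steps by comparing the polynomial with its own maximal term
$M_n(z)=\max_kb_k|z|^k$. By log-concavity, $M_n$ factors like a polynomial
whose $k$th root is spread uniformly over the circle of radius $\rho_k$. It is
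therefore enough to know two things.

The first is the limit of $\rho_k$ when $k/n\to s$, for one $s$ at a time
(Lemma~\ref{lem:slope}). Each circle carries mass $1/n$, so bounded convergence
takes the place of all uniform estimates, and neither the edges nor the origin
need attention. The second is that the polynomial is rarely much smaller than
$M_n$ (Proposition~\ref{prop:max}). Randomness is essential here: for $(1+z)^n$
the ratios $\rho_k=k/(n+1-k)$ are spread out, yet all the roots coincide. The
required anti-concentration comes from a single translation of the cone $\cK$
(Lemma~\ref{lem:anti}). It holds for every coefficient, so we never have to
locate the maximal term.

Several ingredients are borrowed. Lemma~\ref{lem:rep} is a part of
\cite[Lemma~2.1]{FS}, which we prove again in a few lines. The coordinates used
in it are classical for partitions with non-negative second differences; see
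\cite{andrews,SP}. The idea of ruling out cancellation by freezing all
coefficients but one is also used in \cite{FS}. The $\rho_k$ are the radii
given by the Newton polygon, which Hadamard and Ostrowski compared with the
moduli of the roots; see \cite{AGS}. Kabluchko and Zaporozhets showed that such
radii govern the roots for independent coefficients with logarithmic tails
\cite{KZ13} or with an exponential profile \cite{KZ14}. Comparing a random
series with its maximal term goes back to Littlewood and Offord \cite{LO}, and
the passage from a second moment of the logarithm to almost sure convergence of
the roots is standard; see \cite{SZ}. Our contribution is the translation
argument, together with the observation that the exact factorization of $M_n$
makes the limiting potential unnecessary.

Section~\ref{sec:convex} contains the facts we need about $\xi$. Both theorems
are proved in Section~\ref{sec:roots}.

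\section{Random convex sequence}\label{sec:convex}

Let $R$ be the almost surely unique index at which $\xi$ is minimal. Put
$p_r=\prob(R=r)$ and $T_j=j(j+1)/2$, and let $E_1,E_2,\ldots$ be i.i.d.\
$\exp(1)$ variables.

\begin{lem}\label{lem:rep}
For $0\le r<n$ we have $p_{r+1}/p_r=T_{n-r}/T_{r+1}$. For $1\le k\le r\le n$,
the conditional law of $-\Delta_k\xi$ given $R=r$ is that of
$\sum_{j=k}^rE_j/T_j$.
\end{lem}

\begin{proof}
Fix $r$, and introduce coordinates $(c,u_1,\ldots,u_r,v_1,\ldots,v_{n-r})$ on
$\R^{n+1}$ by
\[
x_r=c,\qquad
-\Delta_kx=\sum_{j=k}^ru_j\quad(1\le k\le r),\qquad
\Delta_{n+1-k}x=\sum_{j=k}^{n-r}v_j\quad(1\le k\le n-r).
\]
This linear map and its inverse have integer coefficients, so they preserve
Lebesgue measure. A vector $x$ lies in $\cK$ and is minimal at $r$ exactly when
all the new coordinates are non-negative. The variable $u_j$ enters only
$x_0,\ldots,x_{j-1}$, with coefficients $j,j-1,\ldots,1$, and $v_j$ enters
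symmetrically at the other end. Thus
\[
S(x)=(n+1)c+\sum_{j=1}^rT_ju_j+\sum_{j=1}^{n-r}T_jv_j,
\]
and the density $e^{-S(x)}$ factors. Given $R=r$, the $u_j$ are therefore
independent exponential variables with rates $T_j$. Integrating over the
orthant shows that $p_r$ is proportional to
$(T_1\cdots T_r)^{-1}(T_1\cdots T_{n-r})^{-1}$.
\end{proof}

The slopes of $\xi$ are described in the limit by the increasing bijection
$\lambda:(0,1)\to\R$ given by
\begin{equation}\label{eq:lambda}
\lambda(s)=4-\frac2s\quad\text{for }0<s\le\tfrac12,
\qquad\lambda(1-s)=-\lambda(s).
\end{equation}

\begin{lem}\label{lem:slope}
Let $s\in(0,1)$ with $s\ne1/2$, and let $k=k(n)$ be deterministic with
$k/n\to s$. Then $n\Delta_k\xi\to\lambda(s)$ almost surely.
\end{lem}

\begin{proof}
Reversing $\xi$ preserves its law and turns $\Delta_k\xi$ into
$-\Delta_{n+1-k}\xi$, so we may assume $s<1/2$.

Fix $0<\eps<1/4$. For $(1/2+\eps)n\le r<n$, Lemma~\ref{lem:rep} gives
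$p_{r+1}/p_r\le(n-r)/r\le1-2\eps$. Since $p_r=p_{n-r}$, it follows that
\[
\prob\bigl(|R-n/2|\ge2\eps n\bigr)\le(n+1)(1-2\eps)^{\eps n-1}.
\]
By Borel--Cantelli, $R/n\to1/2$ almost surely. In particular, $R\ge k$ for all
large $n$.

Since $1/T_j=2/j-2/(j+1)$, the mean of the sum in Lemma~\ref{lem:rep}
telescopes. Accordingly, set
\[
D_n:=\Bigl(-n\Delta_k\xi-\frac{2n}{k}+\frac{2n}{R+1}\Bigr)\mathbf 1_{\{R\ge k\}}.
\]
Given $R=r\ge k$, this is distributed as $\sum_{j=k}^r(n/T_j)(E_j-1)$, a sum of
at most $n$ independent centered terms with weights $n/T_j\le2n/k^2=O(1/n)$.
Expanding the fourth power gives $\E D_n^4=O(n^{-2})$. This is summable, so
$D_n\to0$ almost surely, and hence $-n\Delta_k\xi\to2/s-4$.
\end{proof}

The next lemma is the key to ruling out cancellation. Its proof uses only the
definition of $\xi$.

\begin{lem}\label{lem:anti}
Let $0\le k\le n$ and $h>0$. If $J$ is an interval of length at most $h$ that
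depends measurably on $(\xi_i)_{i\ne k}$, then
$\prob(\xi_k\in J)\le(n+1)^2h$.
\end{lem}

\begin{proof}
Given the other coordinates, $\xi_k$ has a decreasing density on the interval
of values that keep $\xi$ in $\cK$. Among intervals of length $h$, the most
likely one therefore starts at the smallest such value $L$. Writing $e_k$ for
the $k$th coordinate vector, we get
\[
\prob(\xi_k\in J)\le\prob(\xi_k<L+h)=\prob(\xi-he_k\notin\cK).
\]
Let $w_i=\max(|i-k|,1)$ for $0\le i\le n$. Both $w$ and $w-e_k=(|i-k|)_i$
belong to the convex cone $\cK$. Hence every $x\in hw+\cK$ satisfies $x\in\cK$
and $x-he_k\in\cK$. By translation invariance of Lebesgue measure,
\[
\prob(\xi-he_k\in\cK)\ge\prob(\xi\in hw+\cK)
=\frac{\int_\cK e^{-S(hw+x)}\,dx}{\int_\cK e^{-S(x)}\,dx}
=e^{-hS(w)}\ge1-(n+1)^2h.\qedhere
\]
\end{proof}

\section{Convergence of the empirical root measure}\label{sec:roots}

Fix $\alpha\ge0$. With $b_k$ as in \eqref{eq:model}, write $P_n=P_{n,\alpha}$
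and
\[
M_n(z):=\max_{0\le k\le n}b_k|z|^k,\qquad
V_n(z):=\log\frac{|P_n(z)|}{M_n(z)}.
\]

\begin{prop}\label{prop:max}
There is an absolute constant $C$ such that $\E\,V_n(z)^2\le C\log^2n$ for all
$n\ge2$ and $z\ne0$.
\end{prop}

We first deduce the theorems, and then prove the proposition in
Section~\ref{sec:max}.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
We keep $\alpha$ general for now. The ratios $\rho_k=e^{n^\alpha\Delta_k\xi}$
of \eqref{eq:rho} are non-decreasing, and
$b_k|z|^k=b_n|z|^k\rho_{k+1}\cdots\rho_n$. This is largest when $k$ is the
number of ratios not exceeding $|z|$. Thus we have the two factorizations
\begin{equation}\label{eq:factor}
M_n(z)=b_n\prod_{k=1}^n\max(|z|,\rho_k),\qquad
|P_n(z)|=b_n\prod_{k=1}^n|z-\zeta_k|.
\end{equation}

Let $f\in C_c^\infty(\C)$ be real-valued. Its circular mean
$F(x):=\frac1{2\pi}\int_0^{2\pi}f(e^{x+\mathrm i\theta})\,d\theta$ is bounded
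and continuous on $\R$. With $\nabla^2$ denoting the Laplacian and $dz$ planar
Lebesgue measure, we have
\[
f(\zeta)=\frac1{2\pi}\int_\C\nabla^2f(z)\log|z-\zeta|\,dz,\qquad
F(\log\rho)=\frac1{2\pi}\int_\C\nabla^2f(z)\log\max(|z|,\rho)\,dz.
\]
The first identity is Green's formula, and the second is its average over the
circle $|\zeta|=\rho$. Together with \eqref{eq:factor}, they give
\[
\int f\,d\mu_{n,\alpha}-\frac1n\sum_{k=1}^nF(\log\rho_k)
=\frac1{2\pi n}\int_\C\nabla^2f(z)\,V_n(z)\,dz.
\]
By Cauchy--Schwarz and Proposition~\ref{prop:max}, the second moment of the
right-hand side is at most $C\|\nabla^2f\|_{L^1}^2\,n^{-2}\log^2n$, which is
summable. Writing the sum over $k$ as an integral, we conclude that
\begin{equation}\label{eq:compare}
\int f\,d\mu_{n,\alpha}-\int_0^1F\bigl(n^\alpha\Delta_{\lceil sn\rceil}\xi\bigr)\,ds
\longrightarrow0\qquad\text{almost surely.}
\end{equation}
Moreover, by Lemma~\ref{lem:slope} and Fubini's theorem, almost surely
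\begin{equation}\label{eq:ae}
n\Delta_{\lceil sn\rceil}\xi\longrightarrow\lambda(s)
\qquad\text{for almost every }s\in(0,1).
\end{equation}

Now take $\alpha=1$. By \eqref{eq:compare}, \eqref{eq:ae} and bounded
convergence, almost surely
\[
\int f\,d\mu_{n,1}\longrightarrow\int_0^1F(\lambda(s))\,ds
=\int_\R F(x)\,\frac{2\,dx}{(4+|x|)^2}=\int f\,d\mu.
\]
The first equality holds because $\lambda'=(4+|\lambda|)^2/2$ by
\eqref{eq:lambda}. The second is the substitution $z=e^{x+\mathrm i\theta}$,
for which $dz=|z|^2\,dx\,d\theta$. The same two equalities with $f\equiv1$ show
that $\mu(\C)=1$. Letting $f$ range over a countable, uniformly dense subset of
$C_c^\infty(\C)$, we find that almost surely $\mu_{n,1}\to\mu$ vaguely. As the
limit is a probability measure, the convergence is weak, which is the same as
convergence in the L\'evy--Prokhorov metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
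We use \eqref{eq:compare} and \eqref{eq:ae} in the same way. If $\alpha<1$, the
integrand in \eqref{eq:compare} tends almost everywhere to $F(0)$, the mean of
$f$ over the unit circle. If $\alpha>1$, it tends to $f(0)$ for almost every
$s<1/2$ and to $0$ for almost every $s>1/2$, so
$\int f\,d\mu_{n,\alpha}\to f(0)/2$. This suffices, since $C_c^\infty(\C)$ and
the constants span a dense subspace of $C(\C\cup\{\infty\})$.
\end{proof}

\subsection{Comparison with the maximal term -- proof of
Proposition~\ref{prop:max}}\label{sec:max}

Fix $z\ne0$, $0<t\le1/2$ and $0\le k\le n$. The sum $Q:=\sum_{i\ne k}b_iz^i$ is
a function of $(\xi_i)_{i\ne k}$. If $|P_n(z)|\le t\,b_k|z|^k$, then the
triangle inequality gives
\[
\frac{|Q|}{1+t}\le b_k|z|^k\le\frac{|Q|}{1-t}.
\]
This is impossible when $Q=0$. Otherwise it confines
$\xi_k=-n^{-\alpha}\log b_k$ to an interval, determined by $Q$, of length
$n^{-\alpha}\log\frac{1+t}{1-t}\le4t$. Lemma~\ref{lem:anti} and a union bound
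over $k$ yield
\[
\prob\bigl(|P_n(z)|\le tM_n(z)\bigr)\le At,\qquad A:=4(n+1)^3.
\]
In the other direction, we always have $|P_n(z)|\le(n+1)M_n(z)\le AM_n(z)$.
Taking $t=e^{-u}/A$, we obtain
\[
\prob\bigl(|V_n(z)|>\log A+u\bigr)\le e^{-u},\qquad u\ge0.
\]
Hence $\E\,V_n(z)^2\le\E(\log A+E_1)^2\le C\log^2n$. \qed

\end{document}
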